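# A short elementary proof of van der Waerden's conjecture on Galois groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhargava proved that, for $n\ge3$, only $O(H^{n-1})$ monic integer polynomials of degree $n$ and height at most $H$ have Galois group different from $S_n$. We give a short proof for all $n\ge 3$ that uses only textbook results. It needs no Fourier analysis, no exponential sums, and no quoted counts of number fields or polynomials. The new ingredient is a geometric sieve for composite moduli that loses no factor $H^\varepsilon$.

## 1. Introduction

Let $E_n(H)$ be the number of polynomials
$$f=x^n+a_1x^{n-1}+\dots+a_n\in\mathbb Z[x],\qquad |a_i|\le H,$$
whose Galois group is not $S_n$. Reducible polynomials are included.

**Theorem 1** (Bhargava). *For every $n\ge3$ we have $E_n(H)=O_n(H^{n-1})$.*

The polynomials with $a_n=0$ show that the bound is sharp. The case $n=2$ must be excluded, since there are $\gg H\log H$ reducible quadratics.

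### Previous work

Van der Waerden [vdW] conjectured Theorem 1 in 1936. Weaker bounds are due, among others, to Gallagher [Ga], Dietmann [Di] and Anderson et al. [AGL]. Chow and Dietmann [CD] settled $n=3,4$. Bhargava proved the general case in [B1] and gave a streamlined account in [B2], which is the simplest earlier proof I know. Later adaptations to other families [ABO, OD] retain his Fourier analysis. According to [BGS], a stronger form of the conjecture has recently been proved for $n\ge40$ in [ACD]. I have not seen that preprint, and the stronger form is not treated here.

Bhargava's main case is that of a primitive Galois group. There the discriminant $D$ of $\mathbb Q[x]/(f)$ is squarefull, and he separates three ranges according to the sizes of $D$ and its radical. His "double discriminant" handles large radicals, and this leads to $O(H^{n-1+\varepsilon})$. Removing the $\varepsilon$ is, in his words, "just as much work".

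### What is new

We keep Bhargava's three ranges and his double discriminant. The new result is Proposition 2, which bounds the large-radical range by $O(H^{n-1})$ directly. The other two ranges then have room to spare, and crude counting suffices for them.

| Step | In [B2] | Here |
|---|---|---|
| Removing $\varepsilon$ | Fourier transforms of splitting-type weights, Weil's bound, Poisson summation, and subcases according to the sizes of prime factors | One recursive inequality (§2) |
| Small discriminants | An improvement of Schmidt's bound, the asymptotic count of quintic fields, and [LT] | Lemmas 7 and 8 |
| Imprimitive groups | Quoted from [Wi] | Lemma 8 again |
| Degrees 3 and 4 | Quoted from [CD] | The same proof, with a few extra lines each |

The auxiliary lemmas are known in substance, and we credit them where they occur. All are proved in full, and no result from the research literature is assumed.

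### Conventions and standard facts

We may assume that $H$ is large. Outside §2, $n\geq3$ and implied constants depend only on $n$ and $\varepsilon$. The number $\varepsilon>0$ is arbitrarily small and may change from line to line. Fields are counted up to isomorphism. We use Minkowski's convex body theorem, the divisor bound, and the following facts.

**(F1)** There are $O(X^{1/2})$ squarefull integers up to $X$.

**(F2)** (Bézout.) Over an algebraically closed field, $k$ polynomials in $k$ variables, of degrees $d_1,\dots,d_k$, have at most $d_1\cdots d_k$ common zeros at which the Jacobian determinant is nonzero.

**(F3)** (Dedekind, Hensel; see [Ne, Ch. III, §2].) Let $K$ be a number field of degree $n$, and put $\Delta_K=|\operatorname{Disc}K|$. Then $v_p(\Delta_K)=O_n(1)$ for every prime $p$. If $p>n$, ramification is tame, and an inertia group at $p$ has exactly $n-v_p(\Delta_K)$ orbits on the $n$ embeddings of $K$.

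**(F4)** The Mahler measure $M(g)=\prod_i\max(1,|z_i|)$ of $g=\prod_{i=1}^d(x-z_i)$ is multiplicative. If $\|g\|$ is the largest absolute value of a coefficient of $g$, then $2^{-d}\|g\|\le M(g)\le(d+1)\|g\|$. In particular, $O_d(U^d)$ monic integer polynomials of degree $d$ have $M(g)\le U$.

## 2. The sieve

For $a=(a_1,\dots,a_n)$ write $a'=(a_1,\dots,a_{n-1})$.

**Proposition 2.** *Fix $n\ge2$, $c\ge1$, $\delta>0$ and a nonzero polynomial $R\in\mathbb Z[a_1,\dots,a_{n-1}]$. For each prime $p$ let $\Omega_p\subset\mathbb F_p^n$ be a set such that*

1. *$|\Omega_p|\le cp^{n-2}$;*
2. *each $a'\in\mathbb F_p^{n-1}$ extends to at most $c$ points of $\Omega_p$, and to none unless $R(a')=0$ in $\mathbb F_p$.*

*Then the number of $a\in\mathbb Z^n\cap[-H,H]^n$ satisfying*
$$\sum_{p\,:\ a\bmod p\,\in\,\Omega_p}\log p\ >\ (1+\delta)\log H \tag{1}$$
*is $O_{n,c,\delta,R}(H^{n-1})$.*

*Proof.* There are $O(H^{n-1})$ points in the box with $R(a')=0$. Let $B$ be the set of points in the box that satisfy (1) and have $R(a')\ne0$. For an integer $1\le m\le H$, let $N(m)$ be the largest number of points of $B$ in one residue class of $\mathbb Z^n$ modulo $m$. Put
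$$F(m)=\frac{N(m)}{(H/m)^{n-1}}.$$
We must show that $F(1)=O(1)$.

Let $B_m$ consist of $N(m)$ points of $B$ in one class modulo $m$. The primes dividing $m$ contribute at most $\log H$ to (1). Summing (1) over $B_m$ therefore gives
$$\delta N(m)\log H\ \le\ \sum_{p\nmid m}\#\{a\in B_m: a\bmod p\in\Omega_p\}\,\log p. \tag{2}$$

If $p\le H/m$, the points counted on the right lie in at most $cp^{n-2}$ classes modulo $mp$. So there are at most $cp^{n-2}N(mp)$ of them.

For the primes $p>H/m$, first choose $a'$, in at most $(3H/m)^{n-1}$ ways. Then $p$ must divide the nonzero integer $R(a')$. Given $a'$ and $p$, the coordinate $a_n$ lies in at most $c$ classes modulo $mp>H$, so it takes at most $2c$ values. The total contribution of these primes to (2) is thus at most
$$(3H/m)^{n-1}\cdot 2c\cdot\max_{a'}\log|R(a')|\ \le\ A\,(H/m)^{n-1}\log H,$$
where $A$ depends only on $n$, $c$ and $R$.

Dividing (2) by $(H/m)^{n-1}\log H$, we obtain
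$$\delta F(m)\ \le\ A+\frac{c}{\log H}\sum_{p\le H/m}\frac{\log p}{p}\,F(mp). \tag{3}$$

Put $s=4c/(\delta\log H)$, and choose $m\le H$ to maximize $m^sF(m)$. Then $F(mp)\le p^{-s}F(m)$ for every $p$ in (3). For large $H$ the number $s$ is small, so
$$\sum_p\frac{\log p}{p^{1+s}}\le-\frac{\zeta'(1+s)}{\zeta(1+s)}\le\frac2s .$$
Hence (3) gives $\delta F(m)\le A+\tfrac12\delta F(m)$, that is, $F(m)\le2A/\delta$. Finally,
$$F(1)\le m^sF(m)\le H^s\cdot\frac{2A}{\delta}=e^{4c/\delta}\cdot\frac{2A}{\delta}.\qquad\square$$

The treatment of large primes comes from Ekedahl's geometric sieve [Ek, B3]. A version of that sieve in residue classes, with an $\varepsilon$ loss, appears in [TT, §6]. The weights $\log p$ and $m^s$ are the classical devices of Chebyshev and Rankin. They avoid the loss here because $\sum_{p\mid R(a')}\log p=O(\log H)$, however many divisors $R(a')$ has.

## 3. Repeated roots modulo primes

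Roots of polynomials over $\mathbb F_p$ are taken in $\overline{\mathbb F}_p$. Put $c=2^nn!$. The first lemma is a known power-sum argument (compare [B1] and [OD, §3]).

**Lemma 3.** *Let $p>n$ and $1\le r\le n$. At most $c$ monic polynomials of degree $n$ over $\mathbb F_p$ have prescribed coefficients $a_1,\dots,a_r$ and at most $r$ distinct roots.*

*Proof.* Write $f=\prod_{i=1}^k(x-z_i)^{e_i}$ with distinct $z_i$, all $e_i\ge1$, and $k\le r$. There are fewer than $2^n$ choices for $(e_1,\dots,e_k)$. By Newton's identities, $a_1,\dots,a_r$ determine the sums
$$e_1z_1^j+\dots+e_kz_k^j\qquad(1\le j\le k).$$
The Jacobian determinant of these $k$ polynomials is $k!\,e_1\cdots e_k\prod_{i<j}(z_j-z_i)$, which is nonzero because $p>n$. By (F2), there are at most $k!$ choices for $(z_1,\dots,z_k)$. $\square$

Call a positive integer $D$ *admissible* if every prime $p\mid D$ satisfies $p>n$ and $2\le v_p(D)\le n-1$. For such $D$, let $\mathcal P(D)$ be the set of monic $f\in\mathbb Z[x]$ of degree $n$ that have at most $n-v_p(D)$ distinct roots modulo each prime $p\mid D$. Put
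$$q_i=\prod_{p\,:\ v_p(D)>n-i}p\qquad(1\le i\le n).$$
Directly from the definitions,
$$q_1=1,\qquad q_i\le q_{n-1}=q_n=\operatorname{rad}D,\qquad q_i^{\,n+1-i}\le D,\qquad q_1\cdots q_n=D. \tag{4}$$

**Lemma 4.** *If $D$ is admissible and $X_i\ge q_i$ for all $i$, then $\mathcal P(D)$ has $O(D^{-1+\varepsilon}X_1\cdots X_n)$ members with $|a_i|\le X_i$ for all $i$.*

*Proof.* For each $p\mid D$, apply Lemma 3 with $r=n-v_p(D)$. It shows that $f\bmod p$ is determined by $a_1,\dots,a_r\bmod p$ together with a label in $\{1,\dots,c\}$. Fix the labels for all $p\mid D$, in $c^{\omega(D)}\ll D^\varepsilon$ ways.

Now choose $a_1,a_2,\dots,a_n$ in order. Each $a_i$ is determined modulo $q_i$ by its predecessors, so it has at most $3X_i/q_i$ values. Multiply these bounds and use (4). $\square$

**Lemma 5.** *Let $\delta>0$. Only $O_{n,\delta}(H^{n-1})$ polynomials with all $|a_i|\le H$ belong to $\mathcal P(D)$ for some admissible $D$ with $\operatorname{rad}D>H^{1+\delta}$.*

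*Proof.* For $p>n$, let $\Omega_p$ be the set of monic polynomials of degree $n$ over $\mathbb F_p$ with at most $n-2$ distinct roots. For $p\le n$, let $\Omega_p$ be empty. The polynomials to be counted satisfy (1). Lemma 3 with $r=n-2$ gives both cardinality bounds required in Proposition 2. It remains to find $R$.

We use Bhargava's double discriminant. Let $\xi_1,\dots,\xi_{n-1}$ be the roots of $f'$, with multiplicity, and consider
$$\prod_{i<j}\bigl(f(\xi_i)-f(\xi_j)\bigr)^2 .$$
This expression is symmetric in the $\xi_i$ and does not involve $a_n$, so it lies in $\mathbb Z[1/n][a_1,\dots,a_{n-1}]$. Multiply it by a power of $n$ to obtain an integer polynomial $R$.

We have $R\neq0$, because $x^n-nx$ has the $n-1$ distinct critical values $(1-n)\xi$, where $\xi^{n-1}=1$. If $f\in\Omega_p$, then $\gcd(f,f')$ has degree at least $2$. So $f(\xi_i)=0$ for two indices $i$, and $R(a')=0$ in $\mathbb F_p$. Proposition 2 now applies. $\square$

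## 4. Number fields

Call a number field $K\ne\mathbb Q$ *primitive* if its only subfields are $\mathbb Q$ and $K$. Every irrational element of such a field generates it. Call $K$ *special* if it is primitive of degree $n$ and the Galois group $G\subset S_n$ of its normal closure is not $S_n$.

For special $K$, let $D_K$ be the largest divisor of $\Delta_K$ coprime to $n!$. By (F3), $D_K\le\Delta_K\ll D_K$. The next observation is the starting point of [B1, B2].

**Lemma 6.** *If $K$ is special, then $D_K$ is admissible, and the minimal polynomial of every $\alpha\in\mathcal O_K\setminus\mathbb Z$ lies in $\mathcal P(D_K)$.*

*Proof.* Let $p\mid D_K$, and let $I\subset G$ be the inertia group of a prime $\mathfrak P$ above $p$ in the normal closure. By (F3), $I$ has $n-v_p(D_K)$ orbits on the conjugates of $\alpha$. In particular $v_p(D_K)\le n-1$. Conjugates in one orbit are congruent modulo $\mathfrak P$, which gives the required bound on the number of distinct roots modulo $p$.

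Suppose that $v_p(D_K)=1$. Then $I$ contains a transposition. The relation "$i=j$ or $(i\,j)\in G$" is a $G$-invariant equivalence relation, and it is not equality. Since $K$ is primitive, so is the permutation group $G$, and the relation has a single class. Thus $G$ contains every transposition, contradicting $G\ne S_n$. $\square$

For a number field $L$ of degree $d$ we use the $d$ real coordinates
$$x_\sigma(\alpha)=\operatorname{Re}\sigma\alpha+\operatorname{Im}\sigma\alpha\qquad(\sigma:L\hookrightarrow\mathbb C).$$
They make $\mathcal O_L$ a lattice of covolume $\Delta_L^{1/2}$ in $\mathbb R^d$. They send $1$ to $(1,\dots,1)$, and their sum is the trace. Since $x_\sigma(\alpha)^2+x_{\bar\sigma}(\alpha)^2=2|\sigma\alpha|^2$, we have
$$|x_\sigma(\alpha)|\le\sqrt2\,|\sigma\alpha|,\qquad \max_\sigma|\sigma\alpha|\le\max_\sigma|x_\sigma(\alpha)|. \tag{5}$$

We count special fields by the method of Hunter and Schmidt [Sc], combined with congruences at the ramified primes. Such congruences are also used in [B1], where the exponent $n/4$ below appears, and in [Le].

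**Lemma 7.** *There are $O(X^{(n-2)/2+\varepsilon})$ special fields with $D_K\le X$.*

*Proof.* Let $K$ be special, and put $D=D_K$ and $Y=D^{1/(2n-2)}$. Let $\Lambda\subset\mathcal O_K$ be the lattice of elements of trace zero, which has rank $n-1$. The orthogonal sum $\mathbb Z\oplus\Lambda$ contains $n\mathcal O_K$, so $\Lambda$ has covolume $O(D^{1/2})$.

By Minkowski's theorem, $\Lambda$ contains some $\alpha\neq0$ whose conjugates are all $O(Y)$. This $\alpha$ is irrational, so $K$ is determined by its minimal polynomial
$$x^n+b_2x^{n-2}+\dots+b_n\in\mathcal P(D),\qquad b_i\ll Y^i .$$

Suppose that $n\ge4$. For $2\le i\le n-1$ we have $i(n+1-i)\ge2n-2$, so (4) gives $q_i\le D^{1/(n+1-i)}\le Y^i$. Also $q_1=1$ and $q_n=q_{n-1}\le Y^n$. Apply Lemma 4 with $X_1=1$, and with $X_i$ a large constant multiple of $Y^i$ for $i\ge2$. The number of special fields with $D_K=D$ is then
$$\ll D^{-1+\varepsilon}\,Y^{2+3+\dots+n}=D^{(n-2)/4+\varepsilon}.$$
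By (F1), the sum over admissible $D\le X$ is $O(X^{n/4+\varepsilon})$. This suffices, since $n/4\le(n-2)/2$.

If $n=3$, then $G=A_3$, so the discriminant $-4b_2^3-27b_3^2$ is a nonzero square $y^2$. There are $O(X^{1/2})$ choices for $b_2$. For each, the equation $y^2+27b_3^2=-4b_2^3$ has $O(X^\varepsilon)$ solutions, by the divisor bound in $\mathbb Z[e^{2\pi i/3}]$. $\square$

From now on put $T=2^n(n+1)H$. For $\alpha\in L$ write $M_L(\alpha)=\prod_\sigma\max(1,|\sigma\alpha|)$, and define
$$r(L)=\#\{\alpha\in\mathcal O_L\setminus\mathbb Z:\ M_L(\alpha)\le T\}.$$
The following bound is due to Lemke Oliver and Thorne [LT]. We give a shorter form of their packing argument.

**Lemma 8.** *If $L$ is primitive of degree $d\le n$, then $r(L)\ll H^{1+\varepsilon}\Delta_L^{-1/(d(d-1))}$.*

*Proof.* Put $\lambda=\Delta_L^{1/(d(d-1))}\ge1$. Every $\beta\in\mathcal O_L\setminus\mathbb Z$ generates $L$, so $\Delta_L\le\prod_{\sigma\ne\tau}|\sigma\beta-\tau\beta|$. By (5), this implies
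$$\max_\sigma|x_\sigma(\beta)|\ge\lambda/2. \tag{6}$$

For $\alpha$ counted by $r(L)$, let $U_\sigma$ be the least power of $2$ that is at least $\max(1,|x_\sigma(\alpha)|)$. Then $\prod_\sigma U_\sigma\ll H$ by (5), so only $O((\log H)^d)$ tuples $(U_\sigma)$ occur. Fix one. By (6), $U_\tau\ge\lambda/2$ for some $\tau$.

Cut the box $\prod_\sigma[-U_\sigma,U_\sigma]$ into $O(H/\lambda)$ cells, with side at most $\lambda/3$ in direction $\tau$ and at most $1/3$ in the other directions. If two points of $\mathcal O_L$ lie in one cell, their difference is in $\mathbb Z$ by (6). It also has a coordinate of absolute value at most $1/3$, so it is $0$. Thus each cell contains at most one point of $\mathcal O_L$. $\square$

## 5. Proof of Theorem 1

Let $f$ be counted by $E_n(H)$. By (F4), $M(f)\le 2^{-n}T$. Either $f$ is reducible, or the field $K=\mathbb Q(\theta)$ generated by a root $\theta$ has degree $n$. In the latter case $K$ is either special or not primitive.

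### 5.1. Special fields

Put $\delta=n^{-4}$ and $D=D_K$. By Lemma 6, $D$ is admissible and $f\in\mathcal P(D)$. The following three ranges cover all possibilities.

**(a) $\operatorname{rad}D>H^{1+\delta}$.** By Lemma 5, there are $O(H^{n-1})$ such $f$.

**(b) $\operatorname{rad}D\le H^{1+\delta}$ and $D>H^{2+4n\delta}$.** Enlarge the box, and apply Lemma 4 with every $X_i=H^{1+\delta}$. By (F1) and partial summation, the number of such $f$ is
$$\ll H^{n+n\delta}\sum_{\substack{D>H^{2+4n\delta}\\ D\text{ squarefull}}}D^{-1+\varepsilon}\ \ll\ H^{n-1-n\delta+\varepsilon}\ \ll\ H^{n-1}.$$

**(c) $D\le H^{2+4n\delta}$.** Since $M_K(\theta)=M(f)\le T$, each field $K$ arises from at most $r(K)$ polynomials. By Lemmas 7 and 8, the fields with $X/2<D_K\le X$ contribute $O(H^{1+\varepsilon}X^{\kappa+\varepsilon})$, where
$$\kappa=\frac{n-2}{2}-\frac1{n(n-1)},\qquad 0<\kappa<\frac n2 .$$
Summing over powers of two $X\le 2H^{2+4n\delta}$ gives $O(H^{1+(2+4n\delta)\kappa+\varepsilon})$. This is $O(H^{n-1})$, because
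$$1+(2+4n\delta)\kappa\ <\ n-1-\frac{2}{n(n-1)}+\frac2{n^2}\ <\ n-1 .$$

### 5.2. Fields that are not primitive

This case is treated in [Wi] and [CD]. The argument below, through a minimal subfield, is similar to that of [OD, §4].

Choose a minimal subfield $L\ne\mathbb Q$ of $K$. Then $L$ is primitive, of degree $d$ say, and $n=de$ with $d,e\ge2$. Let $h\in\mathcal O_L[x]$ be the minimal polynomial of $\theta$ over $L$. It has degree $e$, and $f=\prod_{\sigma:L\hookrightarrow\mathbb C}\sigma h$.

By (F4), each coefficient $\gamma$ of $h$ satisfies
$$M_L(\gamma)\le\prod_\sigma 2^eM(\sigma h)=2^nM(f)\le T.$$
A rational coefficient therefore has $O(H^{1/2})$ possible values. At least one coefficient is irrational, since $\theta$ has degree $n>e$ over $\mathbb Q$. For given $d$ and $e$, the number of $f$ is thus
$$\ll\sum_L r(L)\bigl(r(L)+H^{1/2}\bigr)^{e-1}, \tag{7}$$
where $L$ runs over the primitive fields of degree $d$.

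An element $\alpha$ counted by $r(L)$ has a minimal polynomial of degree $d$ and measure at most $T$. That polynomial determines $L$, and it determines $\alpha\in L$ up to $d$ choices. Hence $\sum_L r(L)\ll H^d$ by (F4). Lemma 8 gives $r(L)\ll H^{1+\varepsilon}$, so (7) is $O(H^{d+e-1+\varepsilon})$. Unless $d=e=2$, we have $d+e-1\le n-2$, which suffices.

Now let $d=e=2$, so that $n=4$. If $r(L)>0$, then $L$ is generated by a root of a monic quadratic with coefficients $O(H)$, so $\Delta_L\ll H^2$. At most two quadratic fields share a value of $\Delta_L$. By Lemma 8, (7) is
$$\ll H^{2+\varepsilon}\sum_{\Delta\ll H^2}\frac1\Delta+H^{5/2}\ \ll\ H^{5/2},$$
which is again $O(H^{n-1})$.

### 5.3. Reducible polynomials

This case is classical [vdW]. Write $f=gh$ with $g,h\in\mathbb Z[x]$ monic and $1\le d=\deg g\le n/2$. Let $U$ be the power of two with $U\le M(g)<2U$. Then $1\le U\le T$ and $M(h)\le T/U$. By (F4), there are $O(U^d(T/U)^{n-d})$ such pairs $(g,h)$.

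The sum over $U$ is $O(H^{n-d})$ if $d<n/2$, and $O(H^{n/2}\log H)$ if $d=n/2$. Both are $O(H^{n-1})$, since $n\ge3$.

This completes the proof of Theorem 1. $\blacksquare$

## References

[ABO] T. C. Anderson, A. Bertelli, E. M. O'Dorney, *Galois groups of reciprocal polynomials and the van der Waerden–Bhargava theorem*, Algebra Number Theory 20 (2026), 603–628.

[ACD] T. C. Anderson, S. Chow, R. Dietmann, D. Hokken, P. Koymans, R. J. Lemke Oliver, *The strong form of Van der Waerden's conjecture via twisted Chowla*, preprint, 2026.

[AGL] T. C. Anderson, A. Gafni, R. J. Lemke Oliver, D. Lowry-Duda, G. Shakan, R. Zhang, *Quantitative Hilbert irreducibility and almost prime values of polynomial discriminants*, IMRN 2023, 2188–2214.

[B1] M. Bhargava, *Galois groups of random integer polynomials and van der Waerden's Conjecture*, Ann. of Math. 201 (2025), 339–377.

[B2] M. Bhargava, *A proof of van der Waerden's Conjecture on random Galois groups of polynomials*, arXiv:2410.03792.

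[B3] M. Bhargava, *The geometric sieve and the density of squarefree values of invariant polynomials*, arXiv:1402.0031.

[BGS] T. Browning, F. Gundlach, W. Sawin, *Counting matrices with given characteristic polynomial*, arXiv:2610.18226.

[CD] S. Chow, R. Dietmann, *Enumerative Galois theory for cubics and quartics*, Adv. Math. 372 (2020), 107282.

[Di] R. Dietmann, *Probabilistic Galois theory*, Bull. Lond. Math. Soc. 45 (2013), 453–462.

[Ek] T. Ekedahl, *An infinite version of the Chinese remainder theorem*, Comment. Math. Univ. St. Paul. 40 (1991), 53–59.

[Ga] P. X. Gallagher, *The large sieve and probabilistic Galois theory*, Proc. Sympos. Pure Math. 24 (1973), 91–101.

[Le] R. J. Lemke Oliver, *Uniform exponent bounds on the number of primitive extensions of number fields*, arXiv:2311.06947.

[LT] R. J. Lemke Oliver, F. Thorne, *Upper bounds on polynomials with small Galois group*, arXiv:1910.02122.

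[Ne] J. Neukirch, *Algebraic Number Theory*, Springer, 1999.

[OD] E. M. O'Dorney, *Galois groups of integer polynomials with prescribed coefficients*, arXiv:2609.31597.

[Sc] W. M. Schmidt, *Number fields of given degree and bounded discriminant*, Astérisque 228 (1995), 189–195.

[TT] T. Taniguchi, F. Thorne, *Levels of distribution for sieve problems in prehomogeneous vector spaces*, arXiv:1707.01850.

[vdW] B. L. van der Waerden, *Die Seltenheit der reduziblen Gleichungen und der Gleichungen mit Affekt*, Monatsh. Math. Phys. 43 (1936), 133–147.

[Wi] M. Widmer, *On number fields with nontrivial subfields*, Int. J. Number Theory 7 (2011), 695–720.
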